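\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\QQQ}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SAF}{\mathrm{SAF}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title{A homological proof of complete periodicity for Prym forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lanneau and Nguyen showed that, in five strata of quadratic differentials, complete algebraic periodicity implies complete periodicity. They deduced that the Prym eigenforms of these strata are completely periodic. We give a proof that needs only a symplectic basis and Poincar\'e recurrence. It is valid in every Prym locus, and it treats one direction at a time. We then recover their theorems on the topological dichotomy and on limit sets of Veech groups.
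\end{abstract}
\maketitle

\section{Introduction}

\subsection{Periodic and algebraically periodic directions}

A direction on a translation surface $(X,\omega)$ is \emph{periodic} if each of its leaves is closed or is a saddle connection. The Sah--Arnoux--Fathi (SAF) invariant~\cite{Ar} vanishes in such a direction, but its vanishing does not in general force periodicity. Following Calta~\cite{Ca} and Calta--Smillie~\cite{CS}, we call the surface
\begin{itemize}
\item \emph{completely periodic} if every direction with a closed regular leaf is periodic;
\item \emph{completely algebraically periodic} if the SAF-invariant vanishes in every \emph{homological} direction, that is, in the direction of every nonzero absolute period of $\omega$.
\end{itemize}
A quadratic differential has one of these properties when its orienting double cover does.

Genus two was treated by Calta~\cite{Ca} and McMullen~\cite{Mc1}. The purpose of this paper is to give a short proof of the following theorem of Lanneau and Nguyen~\cite{LN}.

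\begin{MainThm}\label{thm:A}
In each of the strata
$$
\QQQ(-1^4,4),\quad \QQQ(-1^3,1,2),\quad \QQQ(-1,2,3),\quad \QQQ(8),\quad \QQQ(-1,1,4),
$$
every completely algebraically periodic differential is completely periodic.
\end{MainThm}

The proof in~\cite{LN} codes the foliation by a linear involution on six letters. It then descends on the number of letters by Rauzy induction, using Boshernitzan's theorem on rank two interval exchanges and lists of exceptional permutations. For eigenforms, Wright~\cite{Wr} found a second proof, which applies to all invariant manifolds of rank one. It rests on his cylinder deformation theorem, and hence on the theorem of Smillie and Weiss on horocycle orbit closures~\cite{SW}. Our proof of Theorem~\ref{thm:A} uses none of these tools, and it does not distinguish between the strata.

We also reprove the two companion theorems of~\cite{LN}. Here a foliation is \emph{minimal} if all its leaves other than saddle connections are dense.

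\begin{MainThm}\label{thm:B}
Let $(Y,q)$ belong to $\QQQ(8)$ or $\QQQ(-1,2,3)$.
\begin{enumerate}
\item If $(Y,q)$ is completely algebraically periodic, then every direction on $Y$ is periodic or minimal.
\item If $(Y,q)$ has an affine pseudo-Anosov map, then {\rm(1)} applies, and moreover every direction containing a saddle connection is periodic.
\end{enumerate}
\end{MainThm}

\begin{MainThm}\label{thm:C}
In $\QQQ(8)$, $\QQQ(-1,2,3)$ and $\QQQ(-1^3,1,2)$, a Veech group whose limit set has at least two points is of the first kind. Each of these strata contains infinitely many $\mathrm{GL}^+(2,\R)$-orbits whose Veech groups are infinitely generated and of the first kind.
\end{MainThm}

\subsection{Prym forms and eigenforms}

A \emph{Prym form} is a translation surface $(X,\omega)$ with a holomorphic involution $\tau$ such that $\tau^*\omega=-\omega$ and the space
$$
H=\{x\in H_1(X,\Q):\ \tau_*x=-x\}
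$$
has dimension four. Let $(Y,q)$ have genus $g$ and $n$ singularities of odd order, with $q$ not a square. By Riemann--Hurwitz, its orienting double cover has $\dim H=2g-2+n$. In the strata of Theorem~\ref{thm:A} the pair $(g,n)$ is $(1,4)$, $(2,2)$ or $(3,0)$, so the covers are Prym forms.

\emph{Prym eigenforms} were introduced by McMullen~\cite{Mc2}. A generator of the real multiplication gives them the following property.
\begin{itemize}
\item[(E)] There is $T\in\mathrm{End}_\Q(H)$, self-adjoint for the intersection form, whose minimal polynomial is quadratic with real roots $\lambda\ne\lambda'$, and such that $\omega(Tx)=\lambda\,\omega(x)$ for all $x\in H$.
\end{itemize}
Here $\omega(x)=\int_x\omega$. We need nothing else, so from now on an \emph{eigenform} is a Prym form satisfying (E).

\subsection{Statements of results}

The \emph{spine} $\Gamma\subset X$ is the finite graph formed by the zeros of $\omega$ and the vertical saddle connections. Theorem~\ref{thm:A} follows from a statement about a single direction.

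\begin{Theorem}\label{thm:main}
Let $(X,\omega)$ be a Prym form whose vertical SAF-invariant vanishes. Suppose that there is a closed vertical leaf or, more generally, a cycle $z$ in the spine with $\omega(z)\neq0$. Then the vertical direction is periodic.
\end{Theorem}

\begin{Corollary}\label{cor:eigen}
Every Prym eigenform is completely algebraically periodic and completely periodic.
\end{Corollary}

\subsection{Outline of the paper}

\begin{enumerate}
\item Section~\ref{sec:SAF} writes the SAF-invariant of a Prym form as a sum of two terms, one for each pair of a symplectic basis of $H$. This homological view goes back to Arnoux and Levitt (see~\cite{Ar} and~\cite[\S2]{CS}), and is developed in~\cite{Mc3}.

\item Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:A}. We take a vertical cycle as the first basis vector, which kills the first term. The vanishing of the second term then says that the horizontal periods in the complement of the cycle are discrete, so recurrent leaves close up. Loops in the spine were exploited in genus two by McMullen~\cite[\S\S6--7]{Mc1}, and the closing of a recurrent leaf also appears in Wright's proof~\cite{Wr}.

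\item Section~\ref{sec:eigen} proves Corollary~\ref{cor:eigen} by linear algebra, with no use of the kernel foliation.

\item Sections~\ref{sec:dich} and~\ref{sec:limit} prove Theorems~\ref{thm:B} and~\ref{thm:C}. They quote several classical theorems, none of which is used in Sections~\ref{sec:SAF}--\ref{sec:eigen}. The plan of Section~\ref{sec:limit} is that of~\cite{Mc1} and~\cite{LN}.
\end{enumerate}

\section{The SAF-invariant in a symplectic basis}\label{sec:SAF}

Throughout, $\rho=\mathrm{Re}\,\omega$, and wedge products of real numbers are taken over $\Q$. A rotation makes any given direction vertical, so we only discuss the vertical one.

Triangulate $X$ by Euclidean triangles. For each triangle $\Delta$, let $u_\Delta,v_\Delta$ be two consecutive sides in counterclockwise order. The vertical SAF-invariant is the projection $J_{xx}$ of the Kenyon--Smillie invariant~\cite{KS,Ca}:
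$$
\SAF(X,\omega)=\sum_\Delta\rho(u_\Delta)\wedge\rho(v_\Delta)\ \in\ \R\wedge_\Q\R .
$$
Up to a sign convention, this is the invariant of the return map to a full transversal.

The space $H_1(X,\Q)$ is the orthogonal sum of $H$ and of the $\tau$-invariant subspace $H^+$. Hence both summands are symplectic. Since $\tau^*\omega=-\omega$, the form $\omega$ vanishes on $H^+$. The next formula is known, and we include its proof.

\begin{Lemma}\label{lem:SAF}
For a Prym form, and any symplectic basis $a_1,b_1,a_2,b_2$ of $H$ over $\Q$,
$$
\SAF(X,\omega)=2\rho(a_1)\wedge\rho(b_1)+2\rho(a_2)\wedge\rho(b_2).
$$
\end{Lemma}

\begin{proof}
Let $f,g:\R\to\Q$ be $\Q$-linear. Let $\alpha$ and $\beta$ be the closed $1$-forms, constant on each triangle, whose integrals along each edge $e$ are $f(\rho(e))$ and $g(\rho(e))$. Their periods are $f\circ\rho$ and $g\circ\rho$, so they vanish on $H^+$. Computing $2\int_X\alpha\wedge\beta$ triangle by triangle, and then by Riemann's bilinear relation, gives
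$$
\sum_\Delta\bigl(\alpha(u_\Delta)\beta(v_\Delta)-\alpha(v_\Delta)\beta(u_\Delta)\bigr)
=2\sum_{i=1}^2\bigl(\alpha(a_i)\beta(b_i)-\alpha(b_i)\beta(a_i)\bigr).
$$
So the two sides of the formula have the same image under every functional $f\wedge g$. These functionals separate the points of $\R\wedge_\Q\R$.
\end{proof}

\section{From algebraic periodicity to periodicity}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A closed leaf is homologous to a boundary component of its maximal cylinder. So in both cases we have a cycle $z$ in $\Gamma$ with $\omega(z)\ne0$.

Put $a_1=z-\tau_*z\in H$. This class is nonzero because $\omega(a_1)=2\omega(z)$. It is carried by $\Gamma$, so $\rho(a_1)=0$. Complete it to a symplectic basis $a_1,b_1,a_2,b_2$ of $H$. By Lemma~\ref{lem:SAF},
$$
0=\SAF(X,\omega)=2\rho(a_2)\wedge\rho(b_2).
$$
Thus $L=\Q\rho(a_2)+\Q\rho(b_2)$ has dimension at most one over $\Q$.

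Let $\ell$ be a loop in $X\setminus\Gamma$. The loop $\tau\ell$ also avoids $\Gamma$, so the class $\ell-\tau_*\ell\in H$ is orthogonal to $a_1$. It is therefore a combination of $a_1,a_2,b_2$, and
$$
2\rho(\ell)=\rho(\ell-\tau_*\ell)\in L .
$$
The group $L\cap\rho(H_1(X,\Z))$ is finitely generated of rank at most one. Hence there is $\eps>0$ such that
\begin{equation}\label{eq:discrete}
\rho(\ell)\in\eps\Z\qquad\text{for every loop }\ell\subset X\setminus\Gamma .
\end{equation}

By Poincar\'e recurrence, almost every $x\in X\setminus\Gamma$ is recurrent for the vertical flow. Given such a point, let $I\subset X\setminus\Gamma$ be a horizontal segment centered at $x$, of length less than $\eps$. Follow the leaf of $x$ until it returns to $I$, at a point $y$, and then go back to $x$ along $I$. The resulting loop $\ell$ avoids $\Gamma$, and $|\rho(\ell)|$ is the length of $[x,y]\subset I$. By~\eqref{eq:discrete} we get $y=x$, so the leaf of $x$ is closed.

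The maximal vertical cylinders thus have full measure. They are bounded by edges of $\Gamma$, so there are finitely many of them, and their closures cover $X$. Hence the vertical direction is periodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The orienting double cover is a Prym form. A direction with a closed regular leaf is homological, so its SAF-invariant vanishes by hypothesis. By Theorem~\ref{thm:main} it is periodic.
\end{proof}

\section{Algebraic periodicity of eigenforms}\label{sec:eigen}

The following lemma is a rational form of McMullen's observation that eigenforms have zero flux~\cite[Theorem~9.7]{Mc1}.

\begin{Lemma}\label{lem:lagr}
Let $(X,\omega)$ be an eigenform whose vertical direction is homological. Then $\rho$ vanishes on a Lagrangian plane of $H$, and $\SAF(X,\omega)=0$.
\end{Lemma}

\begin{proof}
Choose $c\in H$ with $\rho(c)=0$ and $\omega(c)\ne0$. Then $\rho(Tc)=\lambda\rho(c)=0$. Moreover $\langle c,Tc\rangle=\langle Tc,c\rangle=-\langle c,Tc\rangle$, so $\langle c,Tc\rangle=0$. If $c$ and $Tc$ are independent, they span the required plane.

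Otherwise $Tc=\lambda c$, so $\lambda$ and $\lambda'$ are rational. Take $c'\ne0$ in $H$ with $Tc'=\lambda'c'$. Since $\lambda\neq\lambda'$, we have $\omega(c')=0$ and $\langle c,c'\rangle=0$. So $c$ and $c'$ span the required plane.

Finally, apply Lemma~\ref{lem:SAF} to a symplectic basis with $a_1,a_2$ in this plane.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eigen}]
Property (E) is invariant under rotation, so Lemma~\ref{lem:lagr} gives the first assertion. Theorem~\ref{thm:main} then gives the second.
\end{proof}

\section{The topological dichotomy}\label{sec:dich}

In the last two sections, $(X,\omega)$ is the orienting double cover of some $(Y,q)$ in $\QQQ(8)$, $\QQQ(-1,2,3)$ or $\QQQ(-1^3,1,2)$. The zero $Z$ of $q$ of even order lifts to two zeros $P_1,P_2$, exchanged by $\tau$. The zero $P$ of odd order, if present, lifts to a fixed zero $P_0$. The poles lift to regular points.

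Let $\Gamma_Y$ be the image of $\Gamma$ in $Y$. We call the spine \emph{exact} if all its cycles have zero period. We say that $\omega$ has \emph{rational relative periods} if the period of every path between zeros lies in the $\Q$-vector space $\omega(H)$.

\subsection{Classical facts}

\begin{itemize}
\item[(F1)] Each component of $X\setminus\Gamma$ is either a cylinder or \emph{minimal}, meaning that each infinite half-leaf in it is dense in it~\cite[\S11]{St}.
\item[(F2)] A minimal interval exchange whose lengths span a $\Q$-vector space of dimension at most two is uniquely ergodic~\cite[Theorem~1.1]{Bo}.
\item[(F3)] A Prym form with a hyperbolic element in its Veech group is an eigenform~\cite[Theorem~3.5]{Mc2}.
\end{itemize}

A form as in (F3) also has rational relative periods (compare~\cite[Theorem~9.4]{Mc1}). Indeed, after taking a power, there is an affine map $\phi$ with hyperbolic derivative $A$ that fixes every zero. For a path $\sigma$ between zeros, $\phi\sigma-\sigma$ is a cycle, so $(A-1)\omega(\sigma)\in\omega(H)$. Now $A-1$ is injective and preserves the finite-dimensional space $\omega(H)$. Hence $\omega(\sigma)\in\omega(H)$.

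We also use that the orders of a quadratic differential in genus $g$ add up to $4g-4$, and that $\QQQ(1,-1)$ and $\QQQ(4)$ are empty~\cite{MS}. The first stratum is empty because a torus has no meromorphic function of degree one. For the second, a holomorphic quadratic differential in genus two is a product of two Abelian differentials, so it is a square if it has a single zero.

\subsection{Exact spines}

\begin{Lemma}\label{lem:conn}
Suppose that the spine is exact. In the case of $\QQQ(-1^3,1,2)$, suppose also that it has an edge joining $P_1$ and $P_2$. Then $Y\setminus\Gamma_Y$ is connected.
\end{Lemma}

\begin{proof}
Assume that $\Gamma_Y$ separates $Y$. By exactness, $\mathrm{Im}\,\omega=dh$ on $\Gamma$ for some function $h$. In particular no edge of $\Gamma$ is a loop. By symmetry, $P_1$, $P_2$ and all the edges then lie in one component of $\Gamma$, and we normalize $h\circ\tau=-h$ there. After relabeling, $h(P_1)=-t$ and $h(P_2)=t$ with $t>0$. If $P_0$ is in this component, then $h(P_0)=0$. So every edge goes up from $P_1$ or comes up into $P_2$.

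Call a vertical prong at $Z$ \emph{active} if it is the image of an upward prong at $P_1$, or equivalently of a downward prong at $P_2$. Consecutive active prongs make an angle $2\pi$. Each edge of $\Gamma_Y$ is of one of two kinds:
\begin{itemize}
\item a loop at $Z$, of length $2t$, using two active prongs;
\item a segment from $Z$ to $P$ or to a pole, of length $t$, using one active prong.
\end{itemize}
If a loop separates $Y$, we can close up each side by \emph{folding} its boundary circle at $Z$ and at the midpoint. This creates one new pole on each side.

\smallskip
\noindent\emph{Case 1: $Z$ has order $2$.} There are two active prongs. Since $\Gamma_Y$ contains a cycle, its edges are either one loop or two segments from $Z$ to $P$.

For a loop, fold the side containing $P$. The point $Z$ becomes regular. If $P$ has order $m$ and this side contains $k$ poles of $q$, then $m-1-k\equiv0 \pmod 4$. For $m=3$ we have $k\le1$, which is impossible. For $m=1$ we have $k\le3$, so $k=0$, and we obtain an element of the empty stratum $\QQQ(1,-1)$.

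By hypothesis, two segments from $Z$ to $P$ can occur only in $\QQQ(-1,2,3)$. Take the side containing the pole, and glue its two boundary segments together. Then $Z$ becomes regular, and $P$ has angle $j\pi$ with $1\le j\le4$. From $(j-2)-1\equiv0\pmod 4$ we get $j=3$, which again gives $\QQQ(1,-1)$.

\smallskip
\noindent\emph{Case 2: $Z$ has order $8$.} There are five active prongs, so $\Gamma_Y$ consists of at most two loops. No single loop separates, since folding would produce exactly one singularity of odd order. So there are two loops $a,b$, and they cut out angles $2\pi,2\pi,2\pi,4\pi$ at $Z$, in some order.

The loops do not cross at $Z$, for otherwise a neighborhood of $a\cup b$ would have connected boundary. Cutting along them therefore gives three boundary circles: $a$, $b$ and $ab$. As neither loop separates by itself, one component is bounded by $ab$, and the other by $a$ and $b$. In each component, glue $a$ to $b$, matching their endpoints.

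The first component becomes a closed surface whose orders add up to $0$ or $2$, hence to $0$. So the angle $4\pi$ belongs to the second component. That component becomes a closed surface with a single singularity, of angle $2\pi+4\pi$. The glued loop has angles $2\pi$ and $4\pi$ on its two sides, whereas on a translation surface these would be odd multiples of $\pi$. We have obtained an element of the empty stratum $\QQQ(4)$.
\end{proof}

\subsection{Rational relative periods}

The counting argument in the next proof comes from Arnoux~\cite{Ar} and McMullen~\cite[\S2]{Mc1}.

\begin{Proposition}\label{prop:rational}
Let $(X,\omega)$ be an eigenform with rational relative periods, and let $\theta$ be a homological direction. In the case of $\QQQ(-1^3,1,2)$, suppose that $\theta$ contains a saddle connection joining $P_1$ and $P_2$. Then $\theta$ is periodic.
\end{Proposition}

\begin{proof}
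Make $\theta$ vertical. By Lemma~\ref{lem:lagr} and Theorem~\ref{thm:main}, it suffices to show that the spine is not exact. Suppose that it is. Then there is no vertical cylinder. By Lemma~\ref{lem:conn} and (F1), $X\setminus\Gamma=M\cup\tau M$ for a minimal component $M$, possibly equal to $\tau M$.

By Lemma~\ref{lem:lagr}, $W=\rho(H)$ has dimension one or two. Consider the points $x$ such that the integral of $\rho$ from a zero to $x$ lies in $W$. They form a union of leaves which contains the separatrices and is dense in every horizontal segment. Choose a horizontal segment $I\subset M$ with such endpoints. The return map $S:I\to I$ is a minimal interval exchange with lengths and translations in $W$. It is ergodic by (F2).

Let $f:W\to\Q$ be linear with one-dimensional kernel. Let $\beta$ be a smooth closed $1$-form with periods $f\circ\rho$ and with $\tau^*\beta=-\beta$. Both $\rho$ and $\beta$ vanish on $H^+$ and on a common Lagrangian plane of $H$, so $\int_X\rho\wedge\beta=0$. Since $\rho\wedge\beta$ is $\tau$-invariant, also $\int_M\rho\wedge\beta=0$.

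Let $B$ be a primitive of $\beta$ on $I$. The integral of $\beta$ along the leaf from $x$ to $Sx$ equals $f(x-Sx)+B(Sx)-B(x)$. Since $S$ preserves length, Fubini's theorem gives
$$
0=\int_M\rho\wedge\beta=\int_I f(x-Sx)\,dx .
$$
By Birkhoff's theorem, $f(S^nx-x)=o(n)$ for almost every $x$.

The numbers $S^nx-x$ are bounded and lie in a finitely generated group $G\subset W$. Both $f(G)$ and $G\cap\ker f$ are cyclic. So the first $n$ of these numbers take $o(n)$ values under $f$, and each value is taken by boundedly many distinct numbers. The orbit of $x$ therefore repeats, which contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) Make the direction vertical. If the spine is not exact, the direction is homological, and it is periodic by Theorem~\ref{thm:main}. If the spine is exact, there is no cylinder, and the foliation of $Y$ is minimal by Lemma~\ref{lem:conn} and (F1).

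(2) The pseudo-Anosov map lifts to $X$. By (F3) and the remark after it, $(X,\omega)$ is an eigenform with rational relative periods. It is completely algebraically periodic by Corollary~\ref{cor:eigen}. Every saddle connection has a homological direction, so Proposition~\ref{prop:rational} applies.
\end{proof}

\section{Limit sets}\label{sec:limit}

We use three more classical facts.
\begin{itemize}
\item[(F4)] On a translation surface, the directions of closed regular geodesics are dense~\cite{Ma}.
\item[(F5)] A periodic direction whose cylinders have commensurable moduli is fixed by a parabolic element of the Veech group. If the Veech group is a lattice, every periodic direction has commensurable moduli~\cite{Ve}.
\item[(F6)] A Fuchsian group with at least two limit points contains a hyperbolic element. A finitely generated Fuchsian group of the first kind is a lattice~\cite{Ka}.
\end{itemize}
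The cylinders of $X$ and of $Y$ have the same moduli up to factors of $2$, so we can work on $X$.

\subsection{Parabolic directions}

The relation between moduli obtained below is due to McMullen~\cite{Mc1} and Calta~\cite{Ca}.

\begin{Lemma}\label{lem:parab}
Let $(X,\omega)$ be an eigenform with rational relative periods. If a periodic direction contains a saddle connection between distinct zeros, its cylinders have commensurable moduli.
\end{Lemma}

\begin{proof}
Make the direction vertical. Suppose first that $\lambda\in\Q$. Then $\omega$ vanishes on the $\lambda'$-eigenspace of $T$, which is symplectic, so $\omega(H)$ has dimension two. The circumferences lie in one $\Q$-line and the heights in another, and we are done.

Otherwise $T$ makes $H$ a plane over $K=\Q(\lambda)$, and $N=\ker\rho|_H$ is a line $Kc$. Let $C_1,\dots,C_r$ represent the cylinders modulo $\tau$. Let $\gamma_i$ be the central leaf of $C_i$, oriented upward, and put $c_i=\gamma_i-\tau_*\gamma_i\in N$.

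We claim that the $c_i$ are independent over $\Q$. Suppose that $\sum n_i(\gamma_i-\tau\gamma_i)$ bounds a $2$-chain. View this chain as a function $\varphi$ that is constant on each component of the complement of the central leaves. After adding a constant, $\varphi\circ\tau=-\varphi$. Thus $\varphi(P_0)=0$ and $\varphi(P_2)=-\varphi(P_1)$. The given saddle connection forces $\varphi(P_1)=0$. Every component contains a zero, so $\varphi=0$ and all the $n_i$ vanish. This proves the claim, and so $r\le2$.

Let $h_i$ be the height of $C_i$, halved if $\tau C_i=C_i$. The class $u=\sum h_ic_i$ is Poincar\'e dual to $\pm\rho$, so $Tu=\lambda u$. Write $c_i=k_ic$ with $k_i\in K$, and denote Galois conjugation by a prime. In the coordinates $kc\mapsto(k,k')$ on $N\otimes\R$, the map $T$ is diagonal with entries $\lambda,\lambda'$. Hence
$$
0=\sum_i h_ik_i'=\sum_i (k_ik_i')\,\frac{h_i}{k_i}.
$$
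The coefficients $k_ik_i'$ are nonzero rationals. The circumferences are proportional to the $k_i$, so the ratios $h_i/k_i$ are proportional to the moduli, up to factors of $2$. As $r\le2$, the lemma follows.
\end{proof}

\begin{Proposition}\label{prop:first}
If $(X,\omega)$ is an eigenform with rational relative periods, then the Veech group of $(Y,q)$ is of the first kind.
\end{Proposition}

\begin{proof}
By (F4), it suffices to show that the direction $\theta$ of any closed regular geodesic is a limit point. This direction is periodic by Corollary~\ref{cor:eigen}. If it contains a saddle connection between distinct zeros, it is a parabolic fixed point by Lemma~\ref{lem:parab} and (F5).

Otherwise each component of its spine contains exactly one zero. Since $X$ is connected, some cylinder $C$ has different zeros on its two boundary components.

In the case of $\QQQ(-1^3,1,2)$ we can take these zeros to be $P_1$ and $P_2$. To see this, note that the component of the spine at a simple zero is a figure eight. It has two boundary circles on one side, of lengths $a$ and $b$, and one of length $a+b$ on the other side. Comparing lengths shows that no cylinder joins two of these circles. So if no cylinder joined $P_1$ to $P_2$, the component at $P_0$ would have at least six boundary circles. But a ribbon graph with one vertex and three edges has at most four.

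The saddle connections crossing $C$ have directions that accumulate at $\theta$. These directions are homological, hence periodic by Proposition~\ref{prop:rational}. They are parabolic fixed points by Lemma~\ref{lem:parab} and (F5). So $\theta$ is a limit point.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

The first assertion follows from (F6), from (F3) and the remark after it, and from Proposition~\ref{prop:first}.

For the second, fix one of the strata and a real quadratic field $K=\Q(\sqrt D)$. Local period coordinates on the stratum are $\omega|_H$ and the period $s$ of a path from $P_1$ to $P_2$. By symmetry, a path between distinct zeros has its period in $\eps s+\omega(H)$ for some $\eps\in\{\pm\frac12,\pm1\}$.

\emph{The stratum contains an eigenform with $\lambda=\sqrt D$.} Put $A=\left(\begin{smallmatrix}0&D\\1&0\end{smallmatrix}\right)$. In a symplectic basis $a_1,a_2,b_1,b_2$, the matrix $\mathrm{diag}(A,A^t)$ is self-adjoint with square $D$, and its real eigenspaces are symplectic planes. The group $\mathrm{Sp}(4,\R)$ is transitive on such planes, and $\mathrm{Sp}(4,\Q)$ is dense in it. For any form $\omega$ in the stratum, the kernel of $\omega$ on $H\otimes\R$ is a symplectic plane, because the area is nonzero. After a small change of $\omega$, this kernel is the $(-\sqrt D)$-eigenspace of a rational symplectic conjugate $T$ of our matrix. Then (E) holds.

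\emph{Choice of $s$.} Rotate and scale this eigenform so that it has a vertical cylinder and $\rho(H)=K$. Small changes of $s$ preserve (E) and the cylinder, so the vertical direction stays periodic by Corollary~\ref{cor:eigen}. Choose $s_0$ with $\mathrm{Re}\,s_0\notin K$. Then every vertical saddle connection is a loop, so the cylinder decomposition persists for $s$ near $s_0$. Its circumferences are constant, with ratios in $K$. Its heights are $e_i+\eps_ix$, where $x=\mathrm{Re}\,s$, $e_i\in K$ and $\eps_i\in\{0,\pm\frac12,\pm1\}$.

Some $\eps_i$ is nonzero because $X$ is connected. The area is constant, so $\eps_i>0>\eps_j$ for some $i,j$. The ratio of the two corresponding moduli is then a nonconstant M\"obius function of $x$ with coefficients in $K$. It therefore takes a value in $K\setminus\Q$ at points $x\in K$ arbitrarily close to $\mathrm{Re}\,s_0$. Since $\omega(H)\cap i\R$ is dense in $i\R$, we can choose $s\in\omega(H)$ near $s_0$ with such a real part.

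The resulting eigenform has rational relative periods, so its Veech group is of the first kind by Proposition~\ref{prop:first}. This group is not a lattice by (F5), so it is infinitely generated by (F6). Finally, $K=\{k\in\R:\ k\,\omega(H)\subset\omega(H)\}$ is an invariant of the $\mathrm{GL}^+(2,\R)$-orbit. Different fields therefore give different orbits. \qed

\end{document}
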